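\documentclass[11pt,letterpaper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spt}{spt}

\begin{document}

\title[Area bounds via Stokes' theorem]{Area bounds for submanifolds with given oriented boundary via Stokes' theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuwert and Zhang showed that the $L^p$ curvature energy, $p>1$, controls the area and the boundary area of an immersed $m$-manifold of bounded diameter, if its oriented boundary covers a fixed connected $C^1$ submanifold which lies in no $m$-plane. We give a short direct proof by Stokes' theorem, which needs no geometric measure theory. It also covers $p=1$ and gives the optimal order of growth of the constant in the diameter.
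\end{abstract}

\maketitle

\section{Introduction}

Fix integers $2\leq m<n$ and a compact, connected, embedded $(m-1)$-dimensional $C^1$ submanifold $\gamma\subset\R^n$ without boundary, oriented by a continuous unit $(m-1)$-vector field $\tau_\gamma$. Following \cite{KZ26}, we write $\Sigma\in\mathbf S^m(\gamma)$ if $\Sigma$ is a compact oriented $m$-manifold with a $C^1$ immersion $F:\Sigma\to\R^n$, of class $C^2$ in the interior, such that $F|_{\partial\Sigma}$ is an orientation-preserving covering of $\gamma$. The degree of the covering is not prescribed. We want to estimate the measures $|\Sigma|$ and $|\partial\Sigma|$, taken in the induced metric, by an integral of the second fundamental form $A$.

If $\gamma$ lies in an affine $m$-plane, then it bounds a flat domain and no such estimate is possible. Kuwert-Zhang \cite[Theorem 1.1]{KZ26} proved that, under a diameter bound, this is the only obstruction. We reprove their theorem in the following form.

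\begin{theorem}\label{Thm:main}
Assume that no affine $m$-plane contains $\gamma$. There is a constant $C_\gamma<\infty$, depending only on $\gamma\subset\R^n$, such that for all $p\in[1,\infty)$ and all $\Sigma\in\mathbf S^m(\gamma)$ with $\diam F(\Sigma)\leq R$,
\begin{equation}\label{ineq:main}
|\Sigma|+|\partial\Sigma|\leq(C_\gamma R)^p\int_\Sigma|A|^p\,d\mathcal H^m.
\end{equation}
\end{theorem}

Three comments are in order. First, the intrinsic diameter is at least $\diam F(\Sigma)$, so the theorem applies with either notion of diameter. Second, the statement in \cite{KZ26} is for $p>1$, with an unspecified constant $C(m,n,p,\gamma,R)$. Third, the growth $R^p$ is optimal as soon as $\mathbf S^m(\gamma)$ has an element of finite energy. Indeed, add to this element $j$ further components, each a round $m$-sphere of radius $r$ meeting $\gamma$. As $j\to\infty$, the ratio of area to energy tends to $m^{-p/2}r^p$.

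Earlier bounds of this type rest on the exclusion of limit objects with zero curvature. White \cite{Whi09} obtained isoperimetric inequalities in ambient spaces without stationary varifolds. Mondino \cite{Mon14} proved an analogue for the second fundamental form, using the curvature varifolds of Hutchinson \cite{Hut86}; for surfaces see also Bangert-Kuwert \cite{BK19}. Kuwert-M\"uller \cite{KM22} treated submanifolds meeting the wall of a container orthogonally. The proof in \cite{KZ26}, the only previous one known to us for the present problem, follows this scheme. It introduces oriented curvature varifolds with boundary $\gamma$ and proves a compactness theorem for them. It then classifies those of zero curvature, by means of two disintegrations, the constancy theorem for currents, and Whitney's extension theorem. The estimate follows by contradiction.

Our argument takes place on the given immersion. For $a\in\gamma$, consider the distance from $a$ to the affine tangent plane,
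\begin{equation}\label{defn:r}
r_a:=|(F-a)^\perp|:\Sigma\to[0,\infty).
\end{equation}
Its gradient is at most $R|A|$, and a truncation $u$ of $r_a$ vanishes wherever $F$ is close to $a$. Since $\gamma$ is connected, there is a closed $(m-1)$-form $\alpha$ on $\R^n$ with $\alpha(\tau_\gamma)\geq1$ except close to $a$. Hence
\[
\int_{\partial\Sigma}u\,d\mathcal H^{m-1}
\leq\int_{\partial\Sigma}u\,F^*\alpha
=\int_\Sigma du\wedge F^*\alpha
\leq CR\int_\Sigma|A|\,d\mathcal H^m.
\]
No $m$-plane passes close to each of $m+2$ affinely independent points of $\gamma$, so the sum of $m+2$ such inequalities bounds $|\partial\Sigma|$. The area is then estimated with the position vector field. This last step is classical, and occurs also in \cite[Lemma 2.6]{KM22} and \cite[Lemma 5.1]{KZ26}. Functions of the affine tangent plane were used in \cite[Lemma 3.2]{KM22} and \cite[Lemma 4.1]{KZ26} to localize varifolds of zero curvature. The new step is to pair them with closed forms that have a sign on most of $\gamma$.

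Kuwert and Zhang obtain their bound also for varifolds. Our proof does so too, by one choice of test field in the defining identity, which we recall in Section \ref{sec:5}.

\begin{theorem}\label{Thm:varifold}
Assume that no affine $m$-plane contains $\gamma$, and let $K\subset\R^n$ be compact. There is $C=C(\gamma,K)<\infty$ with the following property. If $V$ is an oriented curvature $m$-varifold with given oriented boundary $\gamma$, curvature $\widetilde B$ and boundary measure $\Gamma$, and if $\spt\|V\|\subset K$, then the total masses satisfy
\[
\mathbb M(V)+\mathbb M(\Gamma)\leq C^p\int|\widetilde B|^p\,dV
\quad\text{for all }p\in[1,\infty).
\]
\end{theorem}

For the obstacle problem with $k$-fold boundary in \cite[Theorem 1.2]{KZ26}, it follows that the infimum is at least $C^{-p}k\,\mathcal H^{m-1}(\gamma)>0$. The existence of a minimizer is a separate matter, which does not depend on the area bound and is not discussed here.

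\

\noindent{\em Plan of the paper.}
Section \ref{sec:2} records two facts from calculus, and Section \ref{sec:3} constructs the closed forms. Theorem \ref{Thm:main} is proved in Section \ref{sec:4}. Section \ref{sec:5} contains the proof of Theorem \ref{Thm:varifold} and is not needed for Theorem \ref{Thm:main}.

\section{Preliminaries}\label{sec:2}

Let $\Sigma\in\mathbf S^m(\gamma)$. We identify tangent vectors with their images under $dF$, and denote tangential and normal components by $\top$ and $\perp$. Thus $A(v,X)=(D_vX)^\perp$ for a tangent field $X$, and $H=\operatorname{tr}A$ satisfies $|H|\leq\sqrt m\,|A|$. We orient $\partial\Sigma$ as in Stokes' theorem. The convention of \cite{KZ26} differs by the sign $(-1)^m$, which is removed by reversing the orientation of $\Sigma$ if necessary.

The first fact is that Stokes' theorem holds with the given regularity, cf.\ \cite[Section 2]{KM22}.

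\begin{lemma}\label{Lem:Stokes}
Let $\theta$ be a continuous $(m-1)$-form on $\Sigma$ which is $C^1$ in the interior, with $d\theta$ integrable. Then $\int_\Sigma d\theta=\int_{\partial\Sigma}\theta$. In particular, the divergence theorem holds for continuous tangent fields which are $C^1$ in the interior and have integrable divergence.
\end{lemma}

\begin{proof}
Take a $C^1$ collar $c:\partial\Sigma\times[0,1]\to\Sigma$. Apply Stokes' theorem on the compact $C^1$ domain $\Sigma\setminus c(\partial\Sigma\times[0,t))$ in the interior, and let $t\searrow0$. The interior integrals converge because $d\theta$ is integrable. The boundary integrals converge because $c(\cdot,t)^*\theta\to c(\cdot,0)^*\theta$ uniformly. For a tangent field $X$, take $\theta=\iota_X\mathrm{vol}_\Sigma$.
\end{proof}

The second fact concerns the function \eqref{defn:r}.

\begin{lemma}\label{Lem:distance}
For $a\in\R^n$, the function $r_a$ is continuous on $\Sigma$ and $r_a\leq|F-a|$. On the set of interior points where $r_a>0$, it is of class $C^1$ and $|\nabla r_a|\leq|F-a|\,|A|$.
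\end{lemma}

\begin{proof}
Write $F-a=X+w$ with $X$ tangential and $w$ normal. Both fields are continuous on $\Sigma$ and $C^1$ in the interior, and $r_a=|w|$. For a tangent vector $v$ we have $D_vw=v-D_vX$, so that
\[
r_a\,dr_a(v)=\langle w,D_vw\rangle=-\langle w,A(v,X)\rangle.
\]
The claims follow, since $|w|$ and $|X|$ are at most $|F-a|$.
\end{proof}

\section{Closed forms with a sign on the boundary}\label{sec:3}

\begin{lemma}\label{Lem:form}
For every nonempty relatively open $U\subset\gamma$ there is a smooth, closed, compactly supported $(m-1)$-form $\alpha$ on $\R^n$ such that $\alpha(\tau_\gamma)\geq1$ on $\gamma\setminus U$.
\end{lemma}

For a curve, this asks only for a function which increases along the arc left after removing a small interval in $U$. In general we adapt to $C^1$ submanifolds the familiar device of moving a bump form from chart to chart, cf.\ \cite{Mos65}. Sullivan \cite[Theorem I.7]{Sul76} gave a general duality criterion for the existence of closed forms with a sign, which we do not need.

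\begin{proof}
Let $E\subset C^0(\gamma)$ be the vector space of all functions $\alpha(\tau_\gamma)$, where $\alpha$ is smooth, closed and compactly supported. Put
\[
E^+:=\{g\in E:g\geq0\text{ on }\gamma\setminus U\},\qquad
G:=U\cup\bigcup_{g\in E^+}\{g>0\}.
\]
The set $G$ is nonempty and open in $\gamma$. By taking a finite subcover, summing and scaling, we see that
\begin{equation}\label{eq:cover}
\text{for every compact }Q\subset G\text{ there is }h\in E^+\text{ with }h\geq1\text{ on }Q\setminus U.
\end{equation}
It therefore suffices to prove $G=\gamma$. As $\gamma$ is connected, we only have to show that $G$ is closed.

Suppose that $y\in\overline G\setminus G$. Let $\pi:\R^n\to T_y\gamma$ be the orthogonal projection and let $\Omega$ be the oriented volume form of $T_y\gamma$. Choose an open neighborhood $W\subset\R^n$ of $y$ such that $\pi$ maps $N:=\gamma\cap W$ diffeomorphically onto an open ball $D$. Then $J:=(\pi^*\Omega)(\tau_\gamma)>0$ on $N$. Since $\pi(N\cap G)$ is open and nonempty, there are a closed ball $B\subset D$ centered at $\pi(y)$ and a vector $v\in T_y\gamma$ with $B+v\subset\pi(N\cap G)$. Take a smooth function $\rho\geq0$ on $T_y\gamma$, supported in $B$, with $\rho(\pi(y))>0$. The $(m-2)$-form
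\[
\beta(s):=\Big(\int_0^1\rho(s-tv)\,dt\Big)\,\iota_v\Omega
\quad\text{satisfies}\quad
d\beta(s)=\big(\rho(s)-\rho(s-v)\big)\,\Omega,
\]
and it has compact support in $D$ by convexity. Choose $\chi\in C_c^\infty(W)$ equal to $1$ near the compact set $(\pi|_N)^{-1}(\spt\beta)$, and let $g:=\big(d(\chi\,\pi^*\beta)\big)(\tau_\gamma)\in E$. Near each point of $N$ we have $\chi\equiv1$ or $\pi^*\beta\equiv0$. Hence
\[
g(x)=\big(\rho(\pi(x))-\rho(\pi(x)-v)\big)J(x)\quad\text{for }x\in N,
\qquad g=0\quad\text{on }\gamma\setminus N.
\]
Thus $g\geq0$ outside the compact set $Q:=(\pi|_N)^{-1}(B+v)\subset G$, and $g(y)>0$ because $y\notin Q$. With $h$ from \eqref{eq:cover}, the function $g+(\max|g|)\,h$ belongs to $E^+$. It is positive at $y$, since $y\notin U$ gives $h(y)\geq0$. So $y\in G$, a contradiction.
\end{proof}

\section{Mass bound for immersions}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{Thm:main}]
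\noindent{\em Step 1. Choices depending only on $\gamma$.}
By assumption, $\gamma$ contains affinely independent points $a_0,\dots,a_{m+1}$. Affine independence is an open condition, so there is $\varepsilon>0$ such that
\begin{equation}\label{eq:no-plane}
\text{no affine $m$-plane meets all of the balls }B_{2\varepsilon}(a_0),\dots,B_{2\varepsilon}(a_{m+1}).
\end{equation}
Let $\alpha_i$ be the form given by Lemma \ref{Lem:form} for $U=\gamma\cap B_\varepsilon(a_i)$. Fix a smooth $\psi:\R\to[0,1]$ with $\psi=0$ on $(-\infty,\varepsilon]$, $\psi=1$ on $[2\varepsilon,\infty)$ and $|\psi'|\leq2/\varepsilon$. Set
\[
\Lambda:=\frac2\varepsilon\sum_{i=0}^{m+1}\sup_{\R^n}|\alpha_i|,\qquad
C_\gamma:=1+(1+\diam\gamma)\Lambda.
\]

\noindent{\em Step 2. The boundary.}
Let $\Sigma$ be as in the theorem. We may assume that $A\in L^p$, and then $A\in L^1$ because $|\Sigma|<\infty$. As $a_i\in\gamma\subset F(\Sigma)$, we have $|F-a_i|\leq R$. By Lemma \ref{Lem:distance}, the functions $u_i:=\psi(r_{a_i})\geq0$ are continuous on $\Sigma$ and $C^1$ in the interior, with
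\[
|\nabla u_i|\leq\frac{2R}{\varepsilon}|A|,\qquad
u_i=0\quad\text{on }F^{-1}(B_\varepsilon(a_i)).
\]
Applying \eqref{eq:no-plane} to the affine tangent planes of $\Sigma$, we get $\sum_iu_i\geq1$. At each point of $\partial\Sigma$, either $u_i=0$ or $\alpha_i(\tau_\gamma)\circ F\geq1$. Therefore
\begin{equation}\label{ineq:key}
\sum_iu_i\,\big(\alpha_i(\tau_\gamma)\circ F\big)\geq\sum_iu_i\geq1\quad\text{on }\partial\Sigma.
\end{equation}
Since $F|_{\partial\Sigma}$ is an orientation-preserving local isometry onto $\gamma$, the restriction of $F^*\alpha_i$ to $\partial\Sigma$ is $\alpha_i(\tau_\gamma)\circ F$ times the volume form. We integrate \eqref{ineq:key} and use Lemma \ref{Lem:Stokes} and $d\alpha_i=0$ to obtain
\begin{equation}\label{ineq:boundary}
|\partial\Sigma|
\leq\sum_i\int_{\partial\Sigma}u_i\,F^*\alpha_i
=\sum_i\int_\Sigma du_i\wedge F^*\alpha_i
\leq\Lambda R\int_\Sigma|A|\,d\mathcal H^m.
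\end{equation}

\noindent{\em Step 3. The area.}
The tangent field $(F-a_0)^\top$ has divergence $m+\langle H,F-a_0\rangle$, and its length on $\partial\Sigma$ is at most $\diam\gamma$. By Lemma \ref{Lem:Stokes},
\[
m|\Sigma|\leq(\diam\gamma)\,|\partial\Sigma|+\sqrt m\,R\int_\Sigma|A|\,d\mathcal H^m.
\]
Put $M:=|\Sigma|+|\partial\Sigma|\in(0,\infty)$. Combining the last estimate with \eqref{ineq:boundary} and H\"older's inequality, we find
\begin{equation}\label{ineq:Holder}
M\leq C_\gamma R\int_\Sigma|A|\,d\mathcal H^m
\leq C_\gamma R\,M^{1-1/p}\Big(\int_\Sigma|A|^p\,d\mathcal H^m\Big)^{1/p}.
\end{equation}
Dividing by $M^{1-1/p}$ and taking the $p$-th power gives \eqref{ineq:main}.
\end{proof}

\section{Mass bound for oriented curvature varifolds}\label{sec:5}

We recall the setting of \cite[Definition 3.1]{KZ26}. Let $\widetilde{\mathcal G}\subset\Lambda_m(\R^n)$ be the compact manifold of unit simple $m$-vectors. Let $P_\omega$ be the orthogonal projection onto the plane of $\omega\in\widetilde{\mathcal G}$, and extend $\omega\mapsto P_\omega$ smoothly to $\Lambda_m(\R^n)$. Denote by $\widetilde G_\gamma$ the compact set of pairs $(x,\omega)\in\gamma\times\widetilde{\mathcal G}$ such that $\omega=\tau_\gamma(x)\wedge\eta$ for a unit vector $\eta=\eta(x,\omega)\perp T_x\gamma$.

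A Radon measure $V$ on $\R^n\times\widetilde{\mathcal G}$ is an {\em oriented curvature $m$-varifold with given oriented boundary $\gamma$} if there are $\widetilde B\in L^1_{\rm loc}(V;{\rm Hom}(\R^n,\Lambda_m(\R^n)))$ and a Radon measure $\Gamma$ on $\widetilde G_\gamma$ such that
\begin{equation}\label{iden:ocv}
\int\langle D_x\phi,P_\omega\rangle\,dV+\int\langle\phi,\eta\rangle\,d\Gamma
=-\int\Big(\operatorname{tr}(D_\omega\phi\circ\widetilde B)+\langle\mathcal T(\widetilde B),\phi\rangle\Big)\,dV
\end{equation}
for all $\phi\in C^1_c(\R^n\times\Lambda_m(\R^n);\R^n)$. Here $\mathcal T(\widetilde B)$ is the trace of the bilinear map $(v,w)\mapsto(DP_\omega[\widetilde Bv])w$, so $|\mathcal T(\widetilde B)|\leq C(m,n)|\widetilde B|$. The projection of $V$ to $\R^n$ is denoted by $\|V\|$.

\begin{proof}[Proof of Theorem \ref{Thm:varifold}]
Take $a_i,\alpha_i,\psi$ from Step 1 of Section \ref{sec:4}. Define smooth functions $u_i$ and vector fields $Y_i$ on $\R^n\times\widetilde{\mathcal G}$ by
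\[
u_i(x,\omega):=\psi\big(|(I-P_\omega)(x-a_i)|\big),\qquad
\langle Y_i(x,\omega),v\rangle:=\big(\alpha_i(x)\wedge\langle v,\cdot\rangle\big)(\omega)\quad\text{for }v\in\R^n.
\]
The same passage from forms to fields is used in \cite[Lemma 7.3]{KZ26}. If $\omega=e_1\wedge\dots\wedge e_m$ with orthonormal $e_j$, then
\[
Y_i=\sum_{j=1}^m(-1)^{m-j}\alpha_i(e_1,\dots,\widehat{e_j},\dots,e_m)\,e_j.
\]
Hence $\langle D_xY_i,P_\omega\rangle=(-1)^{m-1}d\alpha_i(\omega)=0$. Moreover, $Y_i$ lies in the plane of $\omega$, and $u_i(\cdot,\omega)$ is constant in the directions of that plane. It follows that $\langle D_x(u_iY_i),P_\omega\rangle=0$. On $\widetilde G_\gamma$ we may take $e_m=\eta$, which gives $\langle Y_i,\eta\rangle=\alpha_i(\tau_\gamma)$. As in \eqref{ineq:key}, we get $\sum_iu_i\langle Y_i,\eta\rangle\geq1$ there. Thus the field
\[
\phi(x,\omega):=\frac{x-a_0}{m}+(1+\diam\gamma)\sum_iu_i(x,\omega)Y_i(x,\omega)
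\]
satisfies $\langle D_x\phi,P_\omega\rangle=1$ everywhere and $\langle\phi,\eta\rangle\geq1$ on $\widetilde G_\gamma$.

Extend $\phi$ smoothly to $\R^n\times\Lambda_m(\R^n)$ and cut it off outside a neighborhood of $(K\cup\gamma)\times\widetilde{\mathcal G}$. The resulting test field depends only on $\gamma$ and $K$, so \eqref{iden:ocv} yields
\[
\mathbb M(V)+\mathbb M(\Gamma)\leq C(\gamma,K)\int|\widetilde B|\,dV.
\]
Both masses are finite because the supports are compact. The case $p>1$ now follows from H\"older's inequality as in \eqref{ineq:Holder}.
\end{proof}

\end{document}
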